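\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\re{\operatorname{Re}}

\newtheorem*{thm}{Theorem}
\newtheorem*{la}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[An explicit Baker domain for Newton's method]
{An explicit answer to Douady's question on Newton's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler, Drasin and Langley proved that the Newton function of an entire
function may have an invariant Baker domain although the entire function has
no finite asymptotic value, and that this happens for every order between
$\frac12$ and $1$. We give a short proof. The example is a single explicit
product, and the one estimate required follows from the midpoint rule and
Cauchy's theorem.
\end{abstract}
\maketitle

\section{Introduction and result}
The Newton function of an entire function $f$ is the meromorphic function
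$$N(z):=z-\frac{f(z)}{f'(z)}.$$
Near a zero of $f$ the iterates $N^k$ converge to that zero, but elsewhere
they may tend to $\infty$. When $N$ is transcendental, a component $W$ of its
Fatou set with $N(W)\subset W$ and $N^k|_W\to\infty$ is called an
{\em invariant Baker domain}; we refer to~\cite{Ber93} for the background.

A.\ Douady asked whether such a domain forces $0$ to be an asymptotic value
of~$f$, that is, whether $f$ has to tend to $0$ along some curve tending
to~$\infty$. X.\ Buff and J.\ R\"uckert~\cite{BR} proved this under mild
additional hypotheses. W.\ Bergweiler, D.\ Drasin and
J.~K.\ Langley~\cite{BDL} showed that it fails in general: for each
$\rho\in(\frac12,1)$ they constructed a function of order $\rho$ which has no
finite asymptotic value, although $N$ has an invariant Baker domain. We prove
their theorem in the following explicit form. Powers and arguments always have
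their principal values.

\begin{thm}
Let $\frac12<\rho<1$, and let the integer $p\geq 2$ be so large that
$c:=\pi/\log p$ satisfies $1+c^2<2\rho$. Put
$$q:=p+1,\qquad \alpha:=\frac{1+ic}{\rho},\qquad
T:=\left\{\pm\left(n-\frac{1}{2q}\right): n=1,2,\dots\right\}.$$
Then
\begin{equation}\label{deff}
f(z):=z\prod_{t\in T}\left(1+\frac{z}{(it)^\alpha}\right)
\end{equation}
is an entire function of order $\rho$, it has no finite asymptotic value, and
its Newton function has an invariant Baker domain.
\end{thm}

The underlying mechanism, including the choice of $p$, $q$ and $c$, is due
to~\cite{BDL}. If $f$ behaves like a multiple of $\sqrt[q]{z}$ in a region
around the spiral $r\mapsto re^{ic\log r}$, then $N(z)\sim -pz$ there, and
multiplication by $-p$ preserves this spiral. The difficulty is to find such
an~$f$. In~\cite{BDL} one first obtains a product that decays in a spiraling
region, using an asymptotic formula of S.~K.\ Bala\v{s}ov~\cite{Bal} and a
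growth estimate for subharmonic functions. From it one reaches $f$ through five
auxiliary functions, and a lemma of W.~K.\ Hayman~\cite{Hay69} is needed to see
that a certain integral does not vanish.

None of these steps is needed for~\eqref{deff}, whose zeros lie on two spirals
instead of one. In \S\ref{construction} we observe that $zf'(z)/f(z)-1$ is a
midpoint sum for an integral over $\R$ which vanishes by Cauchy's theorem,
except that the sum leaves out an interval of length $1-1/q$ where the
integrand is nearly~$1$. This gives $zf'(z)/f(z)\to 1/q$ directly. In
\S\ref{newton} we use the coordinate $w$ given by $z=w^\alpha$, in which a
translated sector is invariant. In \S\ref{values} we exclude finite asymptotic
values by the argument of~\cite[\S4]{BDL}. The use of summation formulas to
study products with regularly spaced zeros is classical; see, for example,
E.~W.\ Barnes~\cite{Bar}.

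\section{The logarithmic derivative of $f$}\label{construction}
With $\lambda:=p^\rho>1$, the properties of $\alpha$ that we shall use are
\begin{equation}\label{alpha}
\re\alpha=\frac1\rho>1,\qquad
\re\frac1\alpha=\frac{\rho}{1+c^2}>\frac12,\qquad
\lambda^\alpha=p^{1+ic}=-p.
\end{equation}
Note that $|u^\alpha|/|u|^{1/\rho}=\exp(-(c/\rho)\arg u)$ lies between two
positive constants. Hence the points $-(it)^\alpha$, $t\in T$, have exponent of
convergence $\rho<1$, and the product in~\eqref{deff} is their canonical
product. The order of a canonical product equals the exponent of convergence of
its zeros~\cite[\S8.25]{Tit}, so $f$ is entire of order~$\rho$.

By~\eqref{alpha} we can fix $\delta\in(0,\pi/2)$ with
$\pi/2+\delta<\pi\re(1/\alpha)$. Let
$$S:=\{w\neq 0:|\arg w|<\delta\}.$$

\begin{la}
If $z=w^\alpha$ with $w\in S$, then $f(z)\neq 0$, and
\begin{equation}\label{main}
\frac{zf'(z)}{f(z)}=\frac1q+O\left(\frac{1}{|w|}\right)
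\quad\text{as } w\to\infty \text{ in } S.
\end{equation}
\end{la}

\begin{proof}
We consider
$$g(u):=\frac{1}{1+u^\alpha}\quad\text{on}\quad
\Sigma:=\left\{u\neq 0:|\arg u|\leq\frac\pi2+\delta\right\}.$$
If $u^\alpha=-1$, then $\log u=k\pi i/\alpha$ with $k$ odd, so that
$|\arg u|\geq\pi\re(1/\alpha)$ and $u\notin\Sigma$. Thus $g$ has no pole
in~$\Sigma$. As it tends to $1$ at $0$ and to $0$ at $\infty$, it is bounded
on~$\Sigma$, and the identity $1-g(u)=u^\alpha g(u)$ gives
\begin{equation}\label{g0}
1-g(u)=O\big(|u|^{1/\rho}\big),\qquad g(u)=O\big(|u|^{-1/\rho}\big)
\end{equation}
throughout $\Sigma$. Differentiating $ug'=-\alpha g(1-g)$ we also obtain
\begin{equation}\label{g2}
g''(u)=\frac{\alpha g(1-g)(1+\alpha-2\alpha g)}{u^2}
=O\left(\frac{\min\{|u|^{1/\rho},1\}}{|u|^2}\right).
\end{equation}

Now let $w\in S$ and $z=w^\alpha$. For real $x\neq0$ we have $ix/w\in\Sigma$
and $(ix/w)^\alpha=(ix)^\alpha/z$. Hence $f(z)\neq 0$, and with
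$\varphi(x):=g(ix/w)$ we have
\begin{equation}\label{sum}
\frac{zf'(z)}{f(z)}=1+\sum_{t\in T}\frac{z}{z+(it)^\alpha}
=1+\sum_{t\in T}\varphi(t).
\end{equation}
The function $\zeta\mapsto g(\zeta/w)$ is holomorphic in the right half-plane,
extends continuously to its closure, and is $O(|\zeta|^{-1/\rho})$
at~$\infty$. Since $1/\rho>1$, Cauchy's theorem for large half-disks yields
\begin{equation}\label{zero}
\int_\R\varphi(x)\,dx=0.
\end{equation}

The intervals $I_t:=[t-\frac12,t+\frac12]$, $t\in T$, have disjoint interiors
and cover $\R$ except for an interval $J$ of length $1-1/q$ centered at~$0$.
The error in the midpoint rule satisfies
\begin{equation}\label{mid}
\left|\int_{I_t}\varphi\,dx-\varphi(t)\right|
=\frac12\left|\int_{I_t}\left(\tfrac12-|x-t|\right)^2\varphi''(x)\,dx\right|
\leq\int_{I_t}|\varphi''|\,dx,
\end{equation}
as is seen by integrating by parts twice. By~\eqref{g2} and the substitution
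$s=|x/w|$, these errors add up to at most
$$\int_\R|\varphi''|\,dx
=O\left(\frac{1}{|w|}\int_0^\infty\frac{\min\{s^{1/\rho},1\}}{s^2}\,ds\right)
=O\left(\frac1{|w|}\right),$$
where we used $1/\rho>1$ again. Moreover, $\varphi=1+O(1/|w|)$ on $J$
by~\eqref{g0}. In view of~\eqref{zero} it follows that
\begin{align*}
\sum_{t\in T}\varphi(t)
&=\int_{\R\setminus J}\varphi\,dx+O\left(\frac1{|w|}\right)\\
&=-\int_J\varphi\,dx+O\left(\frac1{|w|}\right)
=-1+\frac1q+O\left(\frac1{|w|}\right).
\end{align*}
Inserting this into~\eqref{sum} gives~\eqref{main}.
\end{proof}

\section{The Newton function of $f$}\label{newton}
Since $1-q=-p=\lambda^\alpha$, the Lemma shows that
$$N(w^\alpha)=\lambda^\alpha w^\alpha(1+\varepsilon(w)),
\qquad \varepsilon(w)=O(1/|w|),$$
for large $w\in S$. Put $G(w):=\lambda w(1+\varepsilon(w))^{1/\alpha}$. Then
there are $K,R>0$ such that
\begin{equation}\label{lift}
N(w^\alpha)=G(w)^\alpha\quad\text{and}\quad |G(w)-\lambda w|\leq K
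\qquad\text{for } w\in S,\ |w|>R.
\end{equation}
We increase $R$ until the closed disk $D$ of radius $K$ about $(\lambda-1)R$ is
contained in~$S$. The sector $S$ is closed under addition, so~\eqref{lift}
applies in $V:=R+S$, and for $w=R+s$ with $s\in S$ it gives
$$G(w)\in R+\lambda s+D\subset V.$$
Thus $G(V)\subset V$. Also $\re G(w)-\re w\geq(\lambda-1)R-K>0$ in $V$, so that
$G^k\to\infty$ uniformly in~$V$.

By~\eqref{lift}, $N$ maps the domain $U:=\{w^\alpha:w\in V\}$ into itself, and
$N^k(w^\alpha)=G^k(w)^\alpha\to\infty$ uniformly for $w\in V$. Hence $U$ lies
in an invariant component of the Fatou set of $N$, and by Vitali's theorem
$N^k\to\infty$ in all of this component. Finally, $N$ is transcendental,
because it fixes the infinitely many zeros of $f$ and is not the identity. The
component is therefore an invariant Baker domain.

\section{Asymptotic values of $f$}\label{values}
Following~\cite[\S4]{BDL}, we consider $F(z):=f(z)^q/z$, an entire function of
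order~$\rho$. For $z=x^\alpha$ with $x>0$ the Lemma gives $F(z)\neq0$ and
$$\frac{d}{dx}\log F(x^\alpha)
=\frac{\alpha}{x}\left(q\,\frac{zf'(z)}{f(z)}-1\right)
=O\left(\frac1{x^2}\right)\quad\text{as } x\to\infty,$$
for a continuous choice of the logarithm. So $F(x^\alpha)$ tends to a finite
nonzero limit. If $f$ had a finite limit along some curve tending to $\infty$,
then $F$ would tend to $0$ along that curve and would thus have two distinct
finite asymptotic values. But the Denjoy--Carleman--Ahlfors
Theorem~\cite[\S XI.4.5]{Nev53} says that an entire function of order $\rho$
has at most $2\rho$ such values, and $2\rho<2$. This completes the proof of the
Theorem.

\begin{rem}
The Denjoy--Carleman--Ahlfors Theorem is only a shortcut here. The reader who
wishes to avoid it can use the midpoint rule once more to show that
$\log|f(z)|\geq q^{-1}\log r-O(1)$ on certain arbitrarily large circles
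$|z|=r$, which also excludes finite asymptotic values.

To this end put $\psi(x):=1+z/(ix)^\alpha$ and $v:=\log|\psi|$. There are
numbers $x_-<0<x_+$, fixed multiples of $r^\rho$, such that
$|\psi(x)-1|=(x_\pm/x)^{1/\rho}$, where $\pm$ is the sign of~$x$. Thus
$|\psi(x)|\geq|1-x_\pm/x|$. We take $r$ such that both $x_\pm$ have distance at
least $\frac1{10}$ from~$T$. Each of the two conditions excludes a set of
values of $r^\rho$ of density~$\frac15$, so $r$ can be arbitrarily large. From
$x\psi'=\alpha(1-\psi)$ we get
$$v''(x)=O\big(x^{-2}(1+|\psi(x)|^{-2})\big)
=O\big(x^{-2}+(x-x_\pm)^{-2}\big).$$
By~\eqref{mid}, applied to $v$, the midpoint errors for the $t\in T$ with
$|t-x_\pm|\geq1$ have a bounded sum. For the at most four other $t$ we have
$|\psi(t)|\geq1/(10|t|)$ and $\psi'=O(1/|t|)$ on $I_t$, whence
$v\leq v(t)+O(1)$ on~$I_t$. As $\int_Jv\,dx=(1-1/q)\log r+O(1)$, we obtain
$$\log|f(z)|=\log r+\sum_{t\in T}v(t)\geq\frac1q\log r+\int_\R v\,dx-O(1).$$
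The last integral is nonnegative. Indeed, in the right half-plane
$1+z/\zeta^\alpha$ is the quotient of a bounded holomorphic function by the
outer function $\zeta^2/(1+\zeta)^2$. Poisson's inequality therefore gives
$$s\log\left|1+\frac{z}{s^\alpha}\right|
\leq\frac1\pi\int_\R\frac{s^2\,v(x)}{s^2+x^2}\,dx\qquad(s>0),$$
and as $s\to\infty$ the two sides tend to $0$ and $\pi^{-1}\int_\R v\,dx$.
\end{rem}

\end{document}
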